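\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{Metastable Densities for the Contact Process\\ on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean-field equation is known to overestimate the infection probabilities of the contact process. We prove a converse that holds at every vertex of every locally finite graph. Start the process with rate $\lambda$ from full occupancy, and let $1\le\log t\le\lambda^{-2}$. The probability that a vertex is infected at time $t$ is at least a universal constant times its mean-field equilibrium value at a rate of order $\lambda/\sqrt{\log t}$. The factor $\sqrt{\log t}$ is optimal. If vertices of high degree are easy to reach, as they are in every expander with power law degrees, the comparison extends to the metastable time scale. On all such graphs, the exponent of the metastable density as $\lambda\to0$ is therefore the mean-field exponent, and it depends only on the universal cover. This identifies the general rule behind the three regimes found by Mountford, Valesin and Yao \cite{MVY} for the configuration model.
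\end{abstract}

\section{Introduction}

This paper is about the density of infected sites of the contact process on a graph about which almost nothing is assumed. We begin with the process and with the deterministic equation to which it will be compared.

Let $G=(V,E)$ be a simple, locally finite graph and let $\lambda>0$. In the contact process on $G$, each infected vertex heals at rate $1$ and infects each of its neighbours at rate $\lambda$. We write $\xi^S_t$ for the set of infected vertices at time $t$ when the initial set is $S$, and $P_G^\lambda$ for the law of the process. By duality,
\begin{equation}\label{eq:dual}
P^\lambda_G(v\in\xi^V_t)=P^\lambda_G(\xi^v_t\neq\varnothing).
\end{equation}
See \cite{Lig} for background.

Chatterjee and Durrett \cite{CD} discovered that on the configuration model with power law degrees, the infection persists for a very long time however small $\lambda$ is. Mountford, Valesin and Yao \cite{MVY} determined the order of its density during this time. If the degree law is of order $k^{-a}$ with $a>2$, and all degrees are at least $3$, then as $\lambda\to0$ this \emph{metastable density} is of order
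\begin{equation}\label{eq:mvy}
\lambda^{\frac1{3-a}}\ \ (a\le\tfrac52),\qquad
\frac{\lambda^{2a-3}}{\log^{a-2}(1/\lambda)}\ \ (\tfrac52<a\le3),\qquad
\frac{\lambda^{2a-3}}{\log^{2a-4}(1/\lambda)}\ \ (a>3).
\end{equation}
Their aim was to understand how a weak infection keeps itself alive. They found two mechanisms: branching in the first regime, and repeated reinfection inside large stars in the other two.

The question has since been studied one model at a time, for instance for degrees of infinite mean \cite{CS}, preferential attachment \cite{Can}, hyperbolic graphs \cite{LMSV} and other spatial networks \cite{GG,FHV}. The usual method is to guess the best survival strategy for the model and then rule out the others. It leaves open what determines the exponent in general, and whether clustering, communities or degree correlations can create new mechanisms. We answer this question up to logarithmic factors in $\lambda$.

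Let $A$ be the adjacency operator, $Af(v)=\sum_{w\sim v}f(w)$. If the states of neighbouring vertices were independent, the infection probabilities in equilibrium would satisfy the \emph{mean-field equation}
\begin{equation}\label{eq:mf}
m(v)=\lambda\,(1-m(v))\,Am(v),\qquad v\in V.
\end{equation}
Let $m^\lambda=m^\lambda_G$ be its largest solution with values in $[0,1]$. The equation goes back to \cite{LY}. It is known as the quenched mean-field or $N$-intertwined approximation \cite{CPS,VOK}, and it differs from the degree-based approximation that was refuted in \cite{CD}. The number $m^\lambda(v)$ is also the survival probability of branching random walk from $v$, a process in which any number of particles may share a site.

Mean-field theory bounds the contact process from above on every graph (see \cite{SK}). Our first theorem says that it also bounds it from below.

\begin{theorem}\label{thm:all}
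Let $c_0=10^{-7}$, $\lambda>0$ and $t\ge e$, and put
$$\mu=c_0\min\Big\{\frac{\lambda}{\sqrt{\log t}},\ \frac1{\log t}\Big\}.$$
For every graph $G$ and every vertex $v$,
$$P^\lambda_G(v\in\xi^V_t)\ \ge\ c_0\,m^\mu(v).$$
\end{theorem}

No constant depends on the size or the degrees of $G$. The minimum is attained by its first term when $\log t\le\lambda^{-2}$, and that term is optimal up to the constant (see the end of Section \ref{s:lower}).

To speak of densities, let $(G,o)$ be a unimodular random rooted graph \cite{AL}. This includes every finite connected graph, random or not, with a uniformly chosen root, and every local limit of such graphs. Define
$$\rho_t(\lambda)=\E\big[P^\lambda_G(o\in\xi^V_t)\big],\qquad \rho_\infty(\lambda)=\lim_{t\to\infty}\rho_t(\lambda),\qquad M(\lambda)=\E\big[m^\lambda(o)\big].$$
On a finite graph, $\rho_t$ is the expected fraction of infected vertices. On an infinite graph, $\rho_\infty$ is both the density of the upper invariant measure and the survival probability from the root. The density in \eqref{eq:mvy} is $\rho_\infty$ for the limiting Galton--Watson tree \cite{MVY}. Theorem \ref{thm:all} and a version of the classical upper bound (Lemma \ref{lem:upper}) give, for all unimodular graphs,
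\begin{equation}\label{eq:sandwich}
c_0\,M(\mu)\ \le\ \rho_t(\lambda)\ \le\ M(2\lambda)+e^{-t/2}.
\end{equation}

For a lower bound that does not deteriorate with $t$, the places that hold the infection must be able to communicate. Let $r:[1,\infty)\to[1,\infty)$ be nondecreasing, with $r(k)=k^{o(1)}$ as $k\to\infty$, and let $k_*\in[1,\infty]$. We call $(G,o)$ an \emph{$(r,k_*)$-small world} if it is unimodular and, for all finite $k\in[1,k_*]$,
\begin{equation}\label{eq:sw}
\P\big(\text{no vertex within distance $r(k)$ of $o$ has degree at least $k$}\big)\le 1/k.
\end{equation}
This requires neither independence nor a tree-like structure. It holds with $r(k)=C\log(2k)$ for the trees of \cite{MVY} and for all expanders with bounded mean degree and a power law tail, and it is preserved when edges are added (Section \ref{ss:sw}).

\begin{theorem}\label{thm:sw}
There is a universal $c>0$ with the following property. For each $r$ as above and each $\alpha\ge2$ there is $\lambda_0>0$ such that, if $\lambda<\lambda_0$ and $(G,o)$ is an $(r,k_*)$-small world with $k_*\ge2\lambda^{-2\alpha}$, then for all $0\le t\le\exp(c\lambda^2k_*)$,
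$$c\,M\bigg(\frac{c\,\lambda}{\sqrt{r(2\lambda^{-2\alpha})\log(1/\lambda)}}\bigg)-\lambda^\alpha\ \le\ \rho_t(\lambda)\ \le\ M(2\lambda)+e^{-t/2}.$$
If $k_*=\infty$, this includes $t=\infty$.
\end{theorem}

\begin{corollary}\label{cor:exp}
On every $(r,\infty)$-small world, the ratios
$$\frac{\log\rho_\infty(\lambda)}{\log\lambda}\qquad\text{and}\qquad\frac{\log M(\lambda)}{\log\lambda}$$
have the same limit inferior and the same limit superior as $\lambda\to0$. These limits depend only on the law of the universal covering tree of $(G,o)$.
\end{corollary}

Finding the exponent of the metastable density is thus a question about the deterministic equation \eqref{eq:mf}, in which the cycles of the graph play no role. When $r(k)=C\log(2k)$, the two rates in Theorem \ref{thm:sw} differ by a factor of order $\log(1/\lambda)$. This matches \cite{MVY}: for $a>3$, the relevant stars there have degree of order $\lambda^{-2}\log^2(1/\lambda)$, whereas a star carries a nonzero solution of \eqref{eq:mf} once its degree exceeds $\lambda^{-2}$. We do not determine the exact logarithmic corrections for individual models.

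Earlier lower bounds on general graphs are of a different kind. Ganesh, Massouli\'e and Towsley \cite{GMT} prove fast extinction below the inverse of the largest adjacency eigenvalue, and long survival under an isoperimetric condition; the two conditions can be far apart. Huang and Durrett \cite{HD} show that the eigenvalue gives the right finite-size threshold exponent for configuration models with $a>3$. Error estimates for the mean-field approximation, such as those in \cite{KR}, are additive and concern bounded time intervals. Jahnel, L\"uchtrath and M\"onch \cite{JLM} recently bounded the survival probability on any infinite graph from below by a bond percolation probability. Their bound captures branching but, as they point out, it misses the effect of stars.

Here is the idea of the proof of Theorem \ref{thm:all}. Write $\Lambda(H)$ for the largest adjacency eigenvalue of a finite graph $H$. Three kinds of region have to be understood.

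\smallskip\noindent$\bullet$ \textbf{Constellations.} These are sets of vertices that act together as the hub of a star, possibly sharing their leaves. A Lyapunov function shows that they hold the infection until time $t$.

\smallskip\noindent$\bullet$ \textbf{Large eigenvalue, no constellation.} If $\lambda\Lambda(H)$ is a large multiple of $\sqrt{\log t}$ and $H$ has no constellation, we find a subgraph with a comparable eigenvalue in which all degrees are at most $\Lambda(H)^2/t$. There, lines of descent of a critical branching random walk rarely collide before time $t$, so the contact process also survives until time $t$.

\smallskip\noindent$\bullet$ \textbf{Small eigenvalue.} Remove all vertices from which survival until time $t$ is likely. By the first two points, what remains has small eigenvalues. This again makes collisions rare, so the contact process can follow branching random walk at rate $\mu$ until it reaches a removed vertex.

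\smallskip
Section \ref{s:setup} collects notation and basic facts. Sections \ref{s:star} and \ref{s:perc} contain the two survival estimates, which are combined in Section \ref{s:lower} to prove Theorem \ref{thm:all}. Section \ref{s:stab} deals with the stability of \eqref{eq:mf} and with the upper bound. Theorem \ref{thm:sw} and Corollary \ref{cor:exp} are proved in Section \ref{s:sw}.

\section{Setup and notation}\label{s:setup}

\subsection{Graphical construction}
Each vertex carries a Poisson process of recovery marks of rate $1$, and each oriented edge a Poisson process of arrows of rate $\lambda$, all independent. We have $w\in\xi^S_t$ if some path from $S\times\{0\}$ to $(w,t)$ moves forward in time, follows finitely many arrows and avoids the marks. This defines the process on any locally finite graph. It is Markov, and it is monotone in $S$, in $\lambda$ and in $G$. The events $\{v\in\xi_t^S\}$ are positively correlated by Harris' inequality.

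\subsection{Remarks on the mean-field equation}
Equation \eqref{eq:mf} says that $m$ is a fixed point of the increasing map $f\mapsto\lambda Af/(1+\lambda Af)$. The iterates of the constant function $1$ decrease to $m^\lambda$. Hence $m^\lambda$ dominates every $f:V\to[0,1]$ with $f\le\lambda Af/(1+\lambda Af)$, and it is nondecreasing in $\lambda$. Also $m^\lambda<1$, and
\begin{equation}\label{eq:odds}
m^\lambda\ \le\ \frac{m^\lambda}{1-m^\lambda}\ =\ \lambda Am^\lambda.
\end{equation}
The iterates lift to the universal cover, so $m^\lambda(v)$ depends only on the universal cover rooted at $v$.

\subsection{Remarks on small worlds}\label{ss:sw}
A random connected rooted graph is unimodular if it satisfies the mass transport principle
$$\E\sum_wF(G,o,w)=\E\sum_wF(G,w,o)$$
for all measurable, isomorphism-invariant $F\ge0$. We give two classes of examples of \eqref{eq:sw}.

In the Galton--Watson tree of \cite{MVY}, generation $n\ge1$ has at least $2^n$ vertices. Each of them independently has degree at least $k$ with probability at least a constant times $k^{-(a-2)}$. So the tree is a small world with $r(k)=C\log(2k)$ and $k_*=\infty$.

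Next, take a connected graph with $n$ vertices and mean degree at most $\bar d$. Write $\mathrm{vol}(S)$ for the sum of the degrees in $S$. Suppose that at least $h\min(\mathrm{vol}(S),\mathrm{vol}(S^c))$ edges leave each set $S$, and that at least $nk^{-a}$ vertices have degree at least $k$, for each integer $k\le\lceil k_*\rceil$. Consider the successive neighbourhoods of these vertices. Their volume grows by a factor $1+h$ at each step until it reaches half of the total. From then on, the volume of the complement shrinks by a factor $1-h$ at each step. So \eqref{eq:sw} holds with $r(k)=C\log(2k)$, where $C$ depends only on $\bar d$, $h$ and $a$.

Finally, adding edges lowers distances and raises degrees, so it preserves \eqref{eq:sw}.

\subsection{Notation}
We write $d(u,v)$ for graph distance, $B(v,1)$ for $v$ together with its neighbours, $G[S]$ for the subgraph induced by $S$, and $d_S(w)$ for the number of neighbours of $w$ in $S$. On a unimodular graph, a function of a vertex $v$ is \emph{invariant} if it is a measurable function of the isomorphism class of $(G,v)$. A set is invariant if its indicator is.

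\section{A survival estimate on constellations}\label{s:star}

A star with $n$ leaves holds the infection for a time exponential in $\lambda^2n$ \cite{BBCS,MVY}. We need a version in which the hub is replaced by a set. In this section and in Section \ref{s:lower} we fix $t\ge e$ and use the notation
$$\beta=8\log t,\qquad \psi(i)=\min\{1,\lambda i/8\},\qquad R_k=8+\frac{16\beta}k+2\lambda\beta .$$
A nonempty set $X$ of vertices of a finite graph is a \emph{constellation} if, for some integer $k\ge1$,
\begin{equation}\label{eq:const}
\lambda\sum_{w\sim v:\ d_X(w)\ge k}\psi(d_X(w))\ \ge\ R_k\qquad\text{for all }v\in X.
\end{equation}

\begin{lemma}\label{lem:const}
If $X$ is a constellation in a finite graph $H$ and $v\in X$, then $P^\lambda_H(\xi^v_t\ne\varnothing)\ge1/2$.
\end{lemma}

\begin{proof}
Give weight $x(w)=1$ to each $w\in X$, weight $x(w)=\psi(d_X(w))$ to each $w\notin X$ with $d_X(w)\ge k$, and weight $0$ to the other vertices. For a configuration $\xi$, let
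$$x(\xi)=\sum_{u\in\xi}x(u),\qquad \Gamma(\xi)=\sum_{u\in\xi}\ \lambda\sum_{w\sim u,\ w\notin\xi}x(w).$$
We claim that
\begin{equation}\label{eq:drift}
x(\xi)\le\beta\quad\Longrightarrow\quad\Gamma(\xi)\ge4x(\xi).
\end{equation}
Suppose that $x(\xi)\le\beta$. By \eqref{eq:const}, each $u\in\xi\cap X$ contributes at least $R_k-\lambda\beta\ge R_k/2\ge4$ to $\Gamma(\xi)$. If $|\xi\cap X|\ge k/2$, these contributions alone give $\Gamma(\xi)\ge kR_k/4\ge4\beta$. If $|\xi\cap X|<k/2$, then each $u\in\xi\setminus X$ of positive weight has at least $d_X(u)/2$ healthy neighbours in $X$, and so contributes at least $\lambda d_X(u)/2\ge4x(u)$. This proves \eqref{eq:drift}.

Let $g(\xi)=e^{-x(\xi)}$ and let $\Omega$ be the generator of the process. For $s\in[0,1]$ we have $e^s-1\le2s$ and $1-e^{-s}\ge s/2$. Therefore
$$\Omega g(\xi)\le\big(2x(\xi)-\Gamma(\xi)/2\big)\,g(\xi).$$
The right-hand side is nonpositive if $x(\xi)\le\beta$, and it is at most $2\beta e^{-\beta}$ otherwise. Since $g(\varnothing)=1$,
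$$P^\lambda_H(\xi^v_t=\varnothing)\le E^\lambda_H\,g(\xi^v_t)\le e^{-1}+2t\beta e^{-\beta}=e^{-1}+16\,t^{-7}\log t<1/2.\qedhere$$
\end{proof}

\section{A survival estimate from oriented percolation}\label{s:perc}

The next lemma turns a subsolution of the linearized mean-field equation into a lower bound for the contact process. It uses the second moment method on random paths, in the tradition of \cite{CoxD} and \cite{Lyons}.

\begin{lemma}\label{lem:paths}
Let $G=(V,E)$ be a graph, $U\subset V$, $N$ a positive integer and $0<200\mu\le\lambda\le1$. Let $\tilde A$ be the adjacency matrix of $G[V\setminus U]$. Suppose that $f:V\to[0,1]$ satisfies $f\le\mu Af$ on $V\setminus U$, and that
\begin{equation}\label{eq:bubble}
\sum_{k=2}^N\ \sup_{u,z\notin U}(\mu\tilde A)^k(u,z)\le\frac1{100}.
\end{equation}
Then, for every vertex $v$,
$$P^\lambda_G\big(\xi^v_N\ne\varnothing,\text{ or }\xi^v_n\cap U\ne\varnothing\text{ for some }n\in\{0,\dots,N\}\big)\ge\frac{f(v)}{1250}.$$
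\end{lemma}

\begin{proof}
We first embed an independent oriented percolation in the graphical construction, extended to negative times. A vertex $u$ has no recovery mark in $[n,n+1]$ with probability $e^{-1}>1-(4/5)^2$. So we can construct independent Bernoulli$(1/5)$ variables $\omega'(u,n)$ and $\omega''(u,n)$, independent of the arrows, such that $u$ has no mark in $[n,n+1]$ whenever one of these two variables equals $1$.

Call the site $(u,n)$ open if $\omega''(u,n-1)=\omega'(u,n)=1$. For $u\sim w$, call the bond from $(u,n)$ to $(w,n+1)$ open if there is an arrow from $u$ to $w$ during $[n,n+1]$. All sites and bonds are independent. They are open with probabilities
$$q=1/25\qquad\text{and}\qquad p=1-e^{-\lambda}\ge\lambda/2\ge100\mu,$$
respectively. If a path of open sites and bonds leads from $(v,0)$ to $(w,n)$, then $w\in\xi^v_n$.

We may assume that $f(v)>0$. Consider the Markov chain on $\{f>0\}$ with transition probabilities
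$$Q(u,w)=\frac{f(w)}{Af(u)}\le\frac{\mu f(w)}{f(u)},\qquad u\notin U,\ w\sim u,$$
stopped on entering $U$ or at time $N$. For $u,z\notin U$ we have
\begin{equation}\label{eq:Qk}
Q^k(u,z)\le(\mu\tilde A)^k(u,z)\,\frac{f(z)}{f(u)}.
\end{equation}
Let $\pi$ be the law of the space-time path of this chain started at $(v,0)$, and let
$$Z=\sum_\gamma\pi(\gamma)\,\frac{I_{\{\gamma\text{ is open}\}}}{P(\gamma\text{ is open})}.$$
Then $EZ=1$, and the event in the lemma contains $\{Z>0\}$. By the Cauchy--Schwarz inequality, it suffices to show that $EZ^2\le1250/f(v)$.

Run two independent copies of the chain from $(u,n)$. Let $W_n(u)$ be the expectation of $q^{-i}p^{-j}$, where $i$ and $j$ are the numbers of sites and of bonds that the two paths share. Thus $EZ^2=W_0(v)$. We show by downward induction on $n$ that $W_n(u)\le1250/f(u)$. If $n=N$ or $u\in U$, then $W_n(u)=25$.

Otherwise there are three possibilities. The two chains may take the same first step. They may separate and share no further site, except possibly a final one in $U$. Or they may separate and next meet at some $z\notin U$, after $k\ge2$ steps. Hence
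$$W_n(u)\le\frac1q\bigg(\frac1p\sum_wQ(u,w)^2\,W_{n+1}(w)+\frac1q+\sum_{k=2}^{N-n}\sum_{z\notin U}Q^k(u,z)^2\,W_{n+k}(z)\bigg).$$
By the induction hypothesis, the first term in the brackets is at most
$$\frac{1250}{p}\sum_wQ(u,w)\,\frac{\mu}{f(u)}\le\frac{12.5}{f(u)}.$$
By the induction hypothesis, \eqref{eq:Qk} and \eqref{eq:bubble}, the third term is at most
$$\frac{1250}{f(u)}\sum_{k=2}^N\sum_{z\notin U}Q^k(u,z)\,(\mu\tilde A)^k(u,z)\le\frac{12.5}{f(u)}.$$
The second term is at most $25/f(u)$. So $W_n(u)\le25\cdot50/f(u)$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{s:lower}

\subsection{Graphs with a large eigenvalue}

We now show that whenever the eigenvalue is large, one of the two previous lemmas applies. The proof decomposes an eigenvector into level sets, a standard device in spectral graph theory (see for example \cite{BL}). Here we also sort the edges by rank, which avoids any loss depending on the size or the degrees of the graph.

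\begin{proposition}\label{prop:eig}
Let $H$ be a finite graph. If $\lambda\le\beta^{-1/2}$ and $\lambda\Lambda(H)\ge400\sqrt\beta$, then some vertex $v$ satisfies $P^\lambda_H(\xi^v_t\ne\varnothing)\ge1/1250$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:const}, we may assume that $H$ has no constellation. Put
$$N=\lceil t\rceil,\qquad D=100N,\qquad K=8/\lambda.$$
We have $8\le\beta\le D$ and $1+\log D\le\beta$. Moreover,
\begin{equation}\label{eq:Rk}
R_k\le8+32\beta/k\quad\text{for }k\le K,\qquad R_k\le8+4\lambda\beta\le7\sqrt\beta\quad\text{for }k>K.
\end{equation}

\smallskip\noindent\textbf{1) Level sets.}
Fix $k\ge1$. As there is no constellation, every nonempty set $S$ contains a vertex $u$ with
\begin{equation}\label{eq:peel}
\lambda\sum_{w\sim u:\ d_S(w)\ge k}\psi(d_S(w))<R_k.
\end{equation}
The left-hand side is the amount by which $\lambda\sum_w\sum_{i=k}^{d_S(w)}\psi(i)$ decreases when $u$ is removed from $S$. Emptying $S$ one vertex at a time, we get
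\begin{equation}\label{eq:count}
\lambda\sum_w\sum_{i=k}^{d_S(w)}\psi(i)\le R_k|S|\qquad\text{for every }S.
\end{equation}

Let $\varphi\ge0$ be an eigenvector for $\Lambda(H)$ with $\sum_w\varphi(w)^2=1$. For each $w$, list the neighbours of $w$ in decreasing order of $\varphi$. Let $a_1(w)\ge a_2(w)\ge\cdots$ be the corresponding values of $\varphi$, followed by zeros. For $S=\{\varphi^2>s\}$ we have $d_S(w)\ge i$ if and only if $a_i(w)^2>s$. Integrating \eqref{eq:count} over $s>0$ therefore gives
\begin{equation}\label{eq:layer}
\lambda\sum_w\sum_{i\ge k}\psi(i)\,a_i(w)^2\le R_k.
\end{equation}

Write each edge once as an ordered pair $(w,u)$ with $\varphi(w)\le\varphi(u)$. Its \emph{rank} is the position of $u$ in the list of $w$, and its \emph{mass} is $\lambda\varphi(w)\varphi(u)$. The total mass of all edges is $\lambda\Lambda(H)/2\ge200\sqrt\beta$.

\smallskip\noindent\textbf{2) High ranks.}
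An edge $(w,u)$ of rank $i$ has mass at most $\lambda a_i(w)^2$, and $\psi(i)=1$ for $i>K$. By \eqref{eq:layer} and \eqref{eq:Rk}, the edges of rank greater than $K$ have total mass at most $7\sqrt\beta$.

\smallskip\noindent\textbf{3) Low ranks.}
Let $J$ be an interval of integers in $[1,K]$ with least element $k$. For $i\in J$ we have $\lambda^2i=8\lambda\psi(i)$. By the Cauchy--Schwarz inequality and \eqref{eq:layer},
$$\lambda\sum_w\varphi(w)\sum_{i\in J}a_i(w)\le\Big(\sum_{i\in J}\frac1i\Big)^{1/2}\Big(\lambda^2\sum_w\sum_{i\in J}i\,a_i(w)^2\Big)^{1/2}\le\Big(8R_k\sum_{i\in J}\frac1i\Big)^{1/2}.$$
Split the integers in $[1,\min(K,D)]$ into their intersections with the intervals $[2^j,2^{j+1})$ for which $2^j\le\beta$, and at most one further interval, whose elements exceed $\beta$. By \eqref{eq:Rk}, the $j$-th dyadic interval contributes at most $8+16\sqrt\beta\,2^{-j/2}$. The last interval contributes at most $(320(1+\log D))^{1/2}\le18\sqrt\beta$. Since $8(1+\log_2\beta)\le12\sqrt\beta$ for $\beta\ge8$, we obtain
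\begin{equation}\label{eq:low}
\lambda\sum_w\varphi(w)\sum_{i\le\min(K,D)}a_i(w)\le(12+55+18)\sqrt\beta=85\sqrt\beta.
\end{equation}
If $D>K$, this and Step 2 would bound the total mass by $92\sqrt\beta$, a contradiction. So $D\le K$.

\smallskip\noindent\textbf{4) A subgraph with small degrees.}
Start with $S$ equal to the whole vertex set, and empty it by successively removing a vertex $u$ that satisfies \eqref{eq:peel} with $k=D$. Call a pair of neighbours $(w,u)$ \emph{early} if $d_S(w)\ge D$ just before $u$ is removed. We have $\psi(D)=\lambda D/8$ and $R_D\le40$. So by \eqref{eq:peel}, each $u$ is the second entry of at most $320/(\lambda^2D)$ early pairs. On the other hand, each $w$ is the first entry of fewer than $D$ pairs that are not early.

Thus each $w$ is the first entry of at most $\min(K,D)$ edges that have rank at most $K$ and are not early. By \eqref{eq:low}, these edges have total mass at most $85\sqrt\beta$. Let $H'$ be the subgraph formed by the early edges of rank at most $K$. Its mass is at least $(200-7-85)\sqrt\beta\ge100$. Using $\varphi$ as a test vector, we get
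$$\lambda\Lambda(H')\ge200.$$
Since $D\le K$, we have $K\le64/(\lambda^2D)$. The maximal degree $\Delta$ of $H'$ therefore satisfies
$$\Delta\le K+\frac{320}{\lambda^2D}\le\frac{384}{\lambda^2D}\le\frac{\Lambda(H')^2}{D}.$$

\smallskip\noindent\textbf{5) Survival in $H'$.}
Let $A'$ be the adjacency matrix of $H'$ and let $\mu'=1/\Lambda(H')\le\lambda/200$. Choose $f\ge0$ with $f=\mu'A'f$ and $\max f=1$. The matrix $\mu'A'$ has norm $1$, so for $k\ge2$,
$$(\mu'A')^k(u,z)\le\|\mu'A'\delta_u\|_2\,\|\mu'A'\delta_z\|_2\le(\mu')^2\Delta\le1/D.$$
As $N/D=1/100$, Lemma \ref{lem:paths} applies to $H'$ with $U=\varnothing$. Any vertex with $f(v)=1$ has the required property.
\end{proof}

\subsection{Completion of the proof}

Put $\bar\lambda=\min\{\lambda,\beta^{-1/2}\}$ and $\bar\mu=\bar\lambda/(80000\sqrt\beta)$. The rate $\mu$ in Theorem \ref{thm:all} is at most $\bar\mu$. By \eqref{eq:dual} and monotonicity, it is enough to prove that
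\begin{equation}\label{eq:goal}
P^{\bar\lambda}_G(\xi^v_t\ne\varnothing)\ge1250^{-2}\,m^{\bar\mu}(v).
\end{equation}
Define
$$U=\big\{u\in V:\ P^{\bar\lambda}_G(\xi^u_t\ne\varnothing)\ge1/1250\big\}.$$
By Proposition \ref{prop:eig}, every finite subgraph $H$ of $G[V\setminus U]$ has $\bar\lambda\Lambda(H)<400\sqrt\beta$, that is, $\bar\mu\Lambda(H)<1/200$. The walks of length $k$ from a given vertex lie in a finite subgraph. So the adjacency matrix $\tilde A$ of $G[V\setminus U]$ satisfies $(\bar\mu\tilde A)^k(u,z)\le200^{-k}$, and \eqref{eq:bubble} holds.

By \eqref{eq:odds}, we may apply Lemma \ref{lem:paths} with $f=m^{\bar\mu}$ and $N=\lceil t\rceil$. With probability at least $m^{\bar\mu}(v)/1250$, the process from $v$ is alive at time $N$ or meets $U$ at an integer time. From the first integer time at which it meets $U$, it survives for a further time $t$ with conditional probability at least $1/1250$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:all}.\qed

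\medskip\noindent\textbf{Remark.}
The factor $\sqrt{\log t}$ cannot be reduced. Let $\lambda\to0$ and $t\ge1/\lambda$, and take a star with $n=\lfloor\log t/(32\lambda^2)\rfloor$ leaves. By \cite[Lemma 5.2]{MVY}, the process dies during any period of length $3\log(1/\lambda)$ with conditional probability at least $\frac14e^{-16\lambda^2(n+1)}$, which is of order $t^{-1/2}$. So the probability that it is alive at time $t$ tends to $0$. But for $\mu=12\lambda/\sqrt{\log t}$ we have $\mu^2n\ge4$. The function equal to $1/2$ at the hub and $\mu/4$ at the leaves is then a subsolution, so $m^\mu\ge1/2$ at the hub.

\section{Stability estimates and the upper bound}\label{s:stab}

Throughout this section, $(G,o)$ is unimodular. For an invariant set $Y$, we extend $m^\nu_{G[Y]}$ by zero outside $Y$. The first lemma expresses the linear stability of the largest solution of \eqref{eq:mf}.

\begin{lemma}\label{lem:stab}
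Let $Y$ be invariant, $\nu>0$ and $y=m^\nu_{G[Y]}$. For every invariant function $f$ with values in $[0,1]$ that vanishes outside $Y$,
$$\nu\,\E\big[f(o)\,Af(o)\big]\le\E\Big[\frac{f(o)^2}{1-y(o)}\Big].$$
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $f$ is supported on vertices of bounded degree. For $\varepsilon\in(0,1)$, let $y_\varepsilon$ be the largest function with values in $[0,1]$ that vanishes outside $Y$ and satisfies
$$y_\varepsilon=\frac{\varepsilon+\nu Ay_\varepsilon}{1+\varepsilon+\nu Ay_\varepsilon}\qquad\text{on }Y.$$
It is obtained by iteration, so it is invariant. On $Y$ it is positive, and
$$\frac{\nu Ay_\varepsilon}{y_\varepsilon}\le\frac1{1-y_\varepsilon}\le2+\nu\deg.$$
As $\varepsilon\downarrow0$, it decreases to a solution of the mean-field equation on $G[Y]$ that dominates $y$, and hence equals $y$. For neighbours $u,w\in Y$,
$$2f(u)f(w)\le f(u)^2\,\frac{y_\varepsilon(w)}{y_\varepsilon(u)}+f(w)^2\,\frac{y_\varepsilon(u)}{y_\varepsilon(w)}.$$
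By the mass transport principle,
$$\nu\,\E\big[f(o)Af(o)\big]\le\E\Big[f(o)^2\,\frac{\nu Ay_\varepsilon(o)}{y_\varepsilon(o)};\ o\in Y\Big]\le\E\Big[\frac{f(o)^2}{1-y_\varepsilon(o)}\Big].$$
Now let $\varepsilon\downarrow0$ and use bounded convergence.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $\lambda>0$ and $t\ge0$, we have $\rho_t(\lambda)\le M(2\lambda)+e^{-t/2}$.
\end{lemma}

\begin{proof}
Let $p_t(v)=P^\lambda_G(v\in\xi^V_t)$. This function is Lipschitz in $t$. By positive correlations, for almost every $t$,
$$p_t'(v)=-p_t(v)+\lambda\sum_{u\sim v}P^\lambda_G(u\in\xi^V_t,\ v\notin\xi^V_t)\le-p_t(v)+\lambda(1-p_t(v))Ap_t(v).$$
Put $y=m^{2\lambda}$ and $f_t=(p_t-y)_+$, so that $f_t\le1-y$. Note that $\lambda(1-y)Ay=y/2$. At a vertex where $f_t>0$,
$$f_t'\le-y-f_t+\lambda(1-y)A(y+f_t)\le-f_t+\lambda(1-y)Af_t.$$
So at every vertex and for almost every $t$,
$$\Big(\frac{f_t^2}{1-y}\Big)'\le-\frac{2f_t^2}{1-y}+2\lambda f_t\,Af_t.$$
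Let $h(t)=\E[f_t(o)^2/(1-y(o))]$, which is at most $1$. Integrate in time, take expectations and apply Lemma \ref{lem:stab} with $Y=V$ and $\nu=2\lambda$. This gives $h(t)\le h(s)-\int_s^th(u)\,du$ for all $s\le t$, and so $h(t)\le e^{-t}$. Finally,
$$\rho_t(\lambda)\le\E[y(o)]+\E[f_t(o)]\le M(2\lambda)+\sqrt{h(t)}.\qedhere$$
\end{proof}

The last lemma shows that deleting a sparse set of vertices has little effect on the mean-field density, provided that the rate is doubled.

\begin{lemma}\label{lem:delete}
Let $Y$ be invariant and let $\delta=\P(B(o,1)\not\subset Y)$. For every $\mu>0$,
$$M(\mu)\le\E\big[m^{2\mu}_{G[Y]}(o)\big]+3\sqrt\delta.$$
\end{lemma}

\begin{proof}
Put $x=m^\mu_G$, $y=m^{2\mu}_{G[Y]}$ and $f=(x-y)_+I_Y$. Consider a vertex $v$ with $B(v,1)\subset Y$ and $f(v)>0$. At $v$, \eqref{eq:odds} gives
$$\frac f{1-y}\le\frac x{1-x}-\frac y{1-y}=\mu Ax-2\mu Ay\le\mu Af.$$
Hence $f^2/(1-y)\le\mu f\,Af$ at every $v$ with $B(v,1)\subset Y$. At all vertices, $f^2/(1-y)\le1$. By Lemma \ref{lem:stab} with $\nu=2\mu$, the number $h=\E[f(o)^2/(1-y(o))]$ satisfies $h\le h/2+\delta$, so $h\le2\delta$. Therefore
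$$\E[x(o)]\le\E[y(o)]+\E[f(o)]+\P(o\notin Y)\le\E[y(o)]+\sqrt{2\delta}+\delta.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:sw}}\label{s:sw}

The upper bound is Lemma \ref{lem:upper}. For the lower bound, Theorem \ref{thm:all} keeps the infection alive until it finds a large star. From there it climbs a chain of growing stars, as in \cite{MVY}.

Say that a vertex $u$ is \emph{lit} in $\xi$ if $|\xi\cap B(u,1)|>\lambda|B(u,1)|/(16e)$. We use the following estimates.

\begin{lemma}[{\cite[Lemmas 3.1 and 3.2]{MVY}}]\label{lem:mvy}
There are universal constants $c_1,C_1>0$ such that the following hold for all sufficiently small $\lambda$, on every connected graph.

\smallskip\noindent(i) If $u$ is infected at time $0$, then it is lit at time $1$ with probability at least $e^{-1}(1-e^{-c_1\lambda\deg(u)})$.

\smallskip\noindent(ii) If $u$ is lit at time $0$ and $\lambda^2\deg(u)>64e^2$, then the process is alive at time $e^{c_1\lambda^2\deg(u)}$ with probability at least $1-e^{-c_1\lambda^2\deg(u)}$.

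\smallskip\noindent(iii) If $u$ is lit at time $0$ and $\deg(u)>C_1\lambda^{-2}\log(1/\lambda)\,d(u,u')$, then $u'$ is lit at some time with probability at least $1-2e^{-c_1\lambda^2\deg(u)}$.
\end{lemma}

Take $c=\min\{c_0/5,\,c_1/2\}$ and fix a finite $t\le\exp(c\lambda^2k_*)$. The case $t=\infty$ follows by passing to the limit. Below, $\lambda$ is small enough in terms of $r$ and $\alpha$ only. Let $j_0$ be the least integer with $2^{j_0}\ge\lambda^{-2\alpha}$, and write $\bar r=r(2\lambda^{-2\alpha})\ge r(2^{j_0})$.

\smallskip\noindent\textbf{1) Good vertices.}
Let $Y$ be the set of vertices $v$ such that, for every $j\ge j_0$ with $2^j\le k_*$, there is a vertex $u_j=u_j(v)$ with
$$\deg(u_j)\ge2^j\qquad\text{and}\qquad d(v,u_j)\le r(2^j)+1.$$
The set $Y$ is invariant, and by \eqref{eq:sw},
\begin{equation}\label{eq:delta}
\P(B(o,1)\not\subset Y)\le\sum_{j\ge j_0}2^{-j}\le2\lambda^{2\alpha}.
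\end{equation}

Fix the graph. Call a configuration \emph{safe} if the process started from it is alive at time $t$ with probability at least $1/2$. We claim that for $v\in Y$, every configuration in which $u_{j_0}(v)$ is lit is safe. By the choice of $c$, there is $J\ge j_0$ with $2^J\le k_*$ and $\exp(c_1\lambda^22^J)\ge t$. Restrict the process to a finite subgraph that consists of the balls $B(u_j,1)$, $j_0\le j\le J$, and of geodesics from $v$ to their centres. Since $2^{j_0}\ge\lambda^{-4}$ and $r(k)=k^{o(1)}$, we have
$$2^j>C_1\lambda^{-2}\log(1/\lambda)\cdot2\big(r(2^{j+1})+1\big)\qquad\text{for all }j\ge j_0.$$
So we can apply Lemma \ref{lem:mvy}(iii) to each pair $(u_j,u_{j+1})$ in turn, and then Lemma \ref{lem:mvy}(ii) to $u_J$. The total probability of failure is at most $2\sum_{j\ge j_0}\exp(-c_1\lambda^22^j)<1/2$. This proves the claim.

\smallskip\noindent\textbf{2) Reaching a safe configuration.}
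In one unit of time, an infection crosses a given edge with probability at least $\lambda/(2e^2)$, and it stays where it is with at least this probability. Put $t_0=\lfloor\bar r\rfloor+2$. Suppose that some $v\in Y$ is infected at time $0$. By Lemma \ref{lem:mvy}(i), $u_{j_0}(v)$ is lit at time $t_0$ with probability at least
$$\frac1{2e}\Big(\frac\lambda{2e^2}\Big)^{\bar r+1}\ge\eta:=\lambda^{5\bar r}.$$
Let $n_0=\lceil1/\eta\rceil$ and $T=\lambda^{-6\bar r}$, so that $n_0t_0\le T$.

Now fix $v\in Y$. Let $\sigma$ be the first integer $n\ge0$ for which $\xi^v_{nt_0}$ is safe. Let $F$ be the event that the process from $v$, restricted to $G[Y]$, is alive at time $T$. For $0\le n<n_0$, the Markov property gives
$$P^\lambda_G(\sigma=n+1)\ge\eta\,P^\lambda_G\big(\sigma>n,\ \xi^v_{nt_0}\cap Y\ne\varnothing\big)\ge\eta\,P^\lambda_G\big(\{\sigma=\infty\}\cap F\big).$$
Summing over $n$, we get $P^\lambda_G(\sigma<\infty)\ge P^\lambda_G(\{\sigma=\infty\}\cap F)$. Hence $P^\lambda_G(\sigma<\infty)\ge P^\lambda_G(F)/2$, and
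\begin{equation}\label{eq:quarter}
P^\lambda_G(\xi^v_t\ne\varnothing)\ge\tfrac14\,P^\lambda_{G[Y]}(\xi^v_T\ne\varnothing).
\end{equation}

\smallskip\noindent\textbf{3) Conclusion.}
We have $\log T=6\bar r\log(1/\lambda)\le\lambda^{-2}$. Put $\mu=c\lambda/\sqrt{\bar r\log(1/\lambda)}$, so that $2\mu\le c_0\lambda/\sqrt{\log T}$. By Theorem \ref{thm:all}, applied to $G[Y]$ at time $T$, the right-hand side of \eqref{eq:quarter} is at least $\frac{c_0}4\,m^{2\mu}_{G[Y]}(v)$. Take expectations at the root, and use Lemma \ref{lem:delete} and \eqref{eq:delta}:
$$\rho_t(\lambda)\ge\frac{c_0}4\,\E\big[m^{2\mu}_{G[Y]}(o)\big]\ge\frac{c_0}4\big(M(\mu)-5\lambda^\alpha\big)\ge c\,M(\mu)-\lambda^\alpha.$$
This proves Theorem \ref{thm:sw}.\qed

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Fix $\varepsilon>0$ and $\alpha\ge2$. Since $r(k)=k^{o(1)}$, Theorem \ref{thm:sw} gives, for small $\lambda$,
$$c\,M(\lambda^{1+\varepsilon})-\lambda^\alpha\le\rho_\infty(\lambda)\le M(2\lambda).$$
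By the second inequality, each of the two limits for $\rho_\infty$ is at least the corresponding limit $b$ for $M$. If $b<\infty$, take $\alpha>(1+\varepsilon)(b+1)$. The first inequality then shows that the limit for $\rho_\infty$ is at most $(1+\varepsilon)b$. Now let $\varepsilon\to0$. The last assertion holds because $m^\lambda(o)$ is a function of the rooted universal cover.
\end{proof}

\end{document}
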